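# A Hypermultiplet Missing Only a Point

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct an off-shell formulation of a single Fayet Hypermultiplet with finitely many fields, no central charge, no constrained vector fields and manifest $SU(2)_R\times SU(2)_H$ symmetry. It has $56+56$ components, and only the Hypermultiplet propagates. The supersymmetry transformations are nonlinear and are defined wherever the scalar field is nonzero. This domain cannot be enlarged. The model exists in four and six dimensions, is superconformal, and allows $SU(2)_H$ to be gauged.

---

The four-dimensional ${\cal N}=2$ Hypermultiplet [1] is usually taken off shell at the price of a central charge [2], infinitely many auxiliary fields [3], or a constrained vector field [4]. Doran, Faux, Gates, Hübsch, Iga and Landweber [5] asked whether one can avoid all three and still keep its defining charges, with the scalars $\phi$ in the $(\mathbf 2,\mathbf 2)$ of $SU(2)_R\times SU(2)_H$ and the spinors $\psi$ in the $(\mathbf 1,\mathbf 2)$. Their partial answer couples a $96+96$ multiplet to a $64+64$ multiplet of Lagrange multipliers. It contains a Hypermultiplet sector, but $12+12$ further states propagate along with it. In this letter we give a model with $56+56$ components in which the Hypermultiplet propagates alone. Its transformation rules are defined at every value of $\phi$ except $\phi=0$. We also show that this point cannot be included, so the question is settled for every value of $\phi$.

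The closest earlier model is the relaxed hypermultiplet of Howe, Stelle and Townsend [6], since studied in six dimensions and in supergravity [7]. It also has $56+56$ components, but it keeps only one $SU(2)$, under which its scalars form $\mathbf 3+\mathbf 1$. The real $O(2k)$ multiplets [8] likewise lack $SU(2)_H$ off shell. Faux's Hyperplet [9] has the right charges and $192+192$ components. It describes two Hypermultiplets with kinetic terms of opposite sign, and the ghost is proposed as a supergravity compensator. On the negative side, counting arguments [10,11] exclude a linear solution. Hulík and Grassi [12] show that algebraic bosonic auxiliary fields with linear couplings close at most five of the eight supersymmetries.

We borrow three ideas. The improved Tensor multiplet [4] describes free matter after a singular locus is removed, though it has a constrained vector and retains only $U(1)\subset SU(2)_H$. The nonlinear multiplet [13] has both $SU(2)$ symmetries and a constrained vector, and the harmonic Hypermultiplet action can be written as a multiplier times its constraint [3]. Finally, a Dual Quintet multiplet can serve as a Lagrange multiplier [6,14].

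The new step is to relax the nonlinear multiplet without breaking $SU(2)_H$. We take an $SU(2)_H$ triplet of Tensor multiplets and gauge their common scale. Their three vector constraints can then be solved for the three auxiliary fields of the gauge multiplet. A Dual Quintet forces the triplet onto a conic, where it is the square of a Hypermultiplet.

We work in six-dimensional $(1,0)$ analytic superspace [11,15]. Its coordinates are $x^m$, four odd variables $\theta^\alpha$ of charge $+1$, and harmonics $u_i^\pm$. Dropping the dependence on two of the $x^m$ gives four-dimensional ${\cal N}=2$ supersymmetry with no central charge. All superfields are polynomial in $u$ and obey the usual harmonic reality conditions. We write

$$
\begin{aligned}
D^{++}&=\partial^{++}+\Theta^m\partial_m, & \Theta^m&=i\theta\gamma^m\theta, &\Theta^m\Theta^n&=\eta^{mn}\theta^4,\\
Q_\epsilon&=\iota_++(\iota_-\Theta^m)\,\partial_m, & \iota_\pm&=\epsilon^{\pm\alpha}\,\partial/\partial\theta^\alpha, & \partial^{++}u^-&=u^+ .
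\end{aligned}\tag{1}
$$

The supersymmetries $Q_\epsilon$ commute with $D^{++}$ and preserve the superspace integral. The commutator of two of them is a translation.

Superscripts $\pm$ denote contraction with harmonics, as in $\ell^{+-}=\ell^{ij}u_i^+u_j^-$, and $\hat v=\Theta^mv_m$ for any vector $v$. The part of a superfield $\Phi$ of degree $k$ in $\theta$ is $\Phi_k$. Each component field is written together with its $\theta$'s, so all such symbols commute.

One elementary fact is used repeatedly. Harmonic polynomials of charge $c$ contain each isospin $|c|/2,\ |c|/2+1,\dots$ once, and $\partial^{++}$ is invertible on every isospin present at both charges $c$ and $c+2$. Hence *the kernel of $\partial^{++}$ consists of the polynomials in $u^+$ alone, and the polynomials in $u^-$ alone form a complement to its image.*

For $SU(2)_H$ doublets put $\langle p,q\rangle=\varepsilon_{ab}p^aq^b$, and let $pq$ denote the triplet $p^{(a}q^{b)}$. For triplets put $(L,M)=\frac12\varepsilon_{ac}\varepsilon_{bd}L^{ab}M^{cd}$, so that

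$$
(pq,\,p'q')=\tfrac14\big(\langle p,p'\rangle\langle q,q'\rangle+\langle p,q'\rangle\langle q,p'\rangle\big).\tag{2}
$$

The scalar $\phi^{ai}$ is a quaternion. We choose the sign of $\varepsilon_{ab}$ so that $r=\langle\phi^+,\phi^-\rangle$ is its squared norm $\phi\cdot\phi$.

Let $V$ be a Vector multiplet which gauges real rescalings. It will have no kinetic term. On a superfield of weight $w$ the covariant derivative is $\nabla=D^{++}+wV$. In Wess–Zumino gauge,

$$
V=\hat A+\lambda^-+Y^{--},\qquad \nabla=\partial^{++}+\hat D+\boldsymbol\lambda^-+\mathbf Y^{--}.\tag{3}
$$

Here $\lambda$ is cubic and $Y$ is quartic in $\theta$, while $D_m=\partial_m+wA_m$, $\boldsymbol\lambda=w\lambda$ and $\mathbf Y=wY$.

We first record the Hypermultiplet itself in this background. Given $\phi^{ai}$ and $\psi^a=\theta^\alpha\psi^a_\alpha$ of weight one, define

$$
q=\phi^++\psi-\hat D\phi^--\tfrac12\boldsymbol\lambda^-\phi^--\tfrac13\mathbf Y^{--}\phi^- .\tag{4}
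$$

Applying (3) degree by degree gives $\nabla q=E+F^-$, where

$$
\begin{aligned}
E&=\hat D\psi+\tfrac12(\boldsymbol\lambda^-\phi^+-\boldsymbol\lambda^+\phi^-),\\
F^-&=-\hat D^2\phi^-+\boldsymbol\lambda^-\psi+\tfrac23(\mathbf Y^{--}\phi^+-\mathbf Y^{+-}\phi^-).
\end{aligned}\tag{5}
$$

The term $E$ is independent of $u$, and $F^-$ is linear in $u^-$. Define ${\cal L}(V)$ by

$$
\theta^4{\cal L}(V)=-\int du\,\big(\langle\psi,E\rangle+\langle\phi^+,F^-\rangle\big).\tag{6}
$$

At $V=0$ the right side is $\theta^4\,\phi\cdot\Box\phi-\langle\psi,\hat\partial\psi\rangle$. Thus ${\cal L}_{\rm hyp}={\cal L}(0)$ is Fayet's Lagrangian, and its field equations are $D^{++}q=0$.

The dependence on $V$ is simple. The $Y$ term is proportional to $r\int du\,Y^{+-}=0$. The $\lambda$ terms have the form $\langle\psi,\mu\rangle+\langle\mu,\psi\rangle=0$, with $\mu=\int du\,\lambda^-\phi^+$. Also $\langle\psi,\hat A\psi\rangle=0$. What remains comes from $\phi\cdot(\partial+A)^2\phi$, so

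$$
{\cal L}(V)={\cal L}_{\rm hyp}+rA^mA_m+\partial_m(rA^m).\tag{7}
$$

Now let $L^{ab}=L^{(ab)}$ be a real superfield of charge two and weight two, subject to

$$
\nabla L=0 .\tag{8}
$$

Solving for $\partial^{++}L_k$ in order of increasing $k$ gives

$$
\begin{aligned}
L_0&=\ell^{++},\qquad L_1=\rho^+,\qquad L_2=\hat W-\hat D\ell^{+-},\\
L_3&=-\hat D\rho^--\boldsymbol\lambda^-\ell^{+-}+\tfrac12\boldsymbol\lambda^+\ell^{--},\\
L_4&=\tfrac12\hat D^2\ell^{--}-\tfrac12\boldsymbol\lambda^-\rho^--\tfrac23\mathbf Y^{--}\ell^{+-}+\tfrac13\mathbf Y^{+-}\ell^{--}.
\end{aligned}\tag{9}
$$

The only remaining condition is the $u$-independent part of (8) at degree four,

$$
\hat D\hat W+\tfrac12(\boldsymbol\lambda^-\rho^+-\boldsymbol\lambda^+\rho^-)+\tfrac13\,\mathbf Y^{ij}\ell_{ij}=0 .\tag{10}
$$

At $V=0$ this says that the three vectors $W_m^{ab}$ are divergence-free. However, $\ell^{ab}_{ij}$ is a real $3\times3$ matrix. Wherever it is invertible, (10) determines $Y^{ij}$ and leaves $W_m^{ab}$ free. We call the resulting set of unconstrained fields $(\ell,W,A\,|\,\rho,\lambda)$ the Conic multiplet.

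Choose orthonormal bases for the triplets so that $\ell^{++}=\phi^+\phi^+$ is the matrix $rR(\phi)$. Here $R(\phi)\in SO(3)$ is the rotation defined by the unit quaternion $\phi/\sqrt r$. In general we let $\ell$ range over the double cover of the matrices with positive determinant. The polar decomposition then *defines* a nonzero quaternion $\phi$:

$$
\ell=R(\phi)\,G^{1/2},\qquad G=\ell^T\ell,\qquad r=\phi\cdot\phi=(\det\ell)^{1/3}.\tag{11}
$$

This $\phi$ has weight one and transforms in the $(\mathbf 2,\mathbf 2)$.

The last ingredient is a real superfield $\omega$ of charge zero and weight $-4$. The gauge transformations of the whole system are

$$
\delta V=-D^{++}\sigma,\qquad \delta L=2\sigma L,\qquad \delta\omega=-4\sigma\omega+\nabla\zeta ,\tag{12}
$$

where $\sigma$ has charge zero, and $\zeta$ has charge $-2$ and weight $-4$. They preserve (8). We fix them completely by imposing (3) together with

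$$
\omega=\Lambda+\chi^-+B^{--}+\nu^{---}+C^{----},\qquad \Lambda\,r=1 .\tag{13}
$$

The five terms of $\omega$ have degrees $0,\dots,4$ and form a Dual Quintet. The independent fields are as follows.

| Multiplet | Bosons | Fermions |
|---|---|---|
| Conic | $\ell^{ab}_{ij}\ (9),\ \ W_m^{ab}\ (18),\ \ A_m\ (6)$ | $\rho^{ab}_i\ (24),\ \ \lambda^i\ (8)$ |
| Dual Quintet | $B_m^{ij}\ (18),\ \ C^{ijkl}\ (5)$ | $\chi^i\ (8),\ \ \nu^{ijk}\ (16)$ |
| Total | $56$ | $56$ |

The gauge conditions have the following property. *Any variation of $(V,L,\omega)$ can be made to preserve (3) and (13) by adding exactly one transformation (12), whose parameters are local.* To see this, apply the fact about $\partial^{++}$ degree by degree. Preserving (3) determines $\sigma$ up to a function $s(x)$. For each $s$, preserving the form of $\omega$ determines $\zeta$, because every $\zeta_k$ has negative harmonic charge. Finally $\Lambda r$ has weight $-2$, so preserving $\Lambda r=1$ determines $s$ algebraically.

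We define the supersymmetry transformation $\delta_\epsilon$ to be $Q_\epsilon$ plus this compensating transformation. Explicitly,

$$
\sigma=s+\iota_-\big(\hat A+\tfrac12\lambda^-+\tfrac13Y^{--}\big),\qquad
s=\tfrac r2\int du\,\iota_+\chi^-+\tfrac16\,{\rm tr}(\ell^{-1}\ell'),\tag{14}
$$

where $\ell'^{++}=\iota_+\rho^+$. The transformation rules are

$$
\begin{aligned}
\delta_\epsilon\ell^{++}&=\iota_+\rho^++2s\,\ell^{++},\\
\delta_\epsilon\rho^+&=\iota_+\hat W+(\iota_-\Theta^m)D_m\ell^{++}-(\iota_+\Theta^m)D_m\ell^{+-}+2s\,\rho^+,\\
\delta_\epsilon\hat W&=\int du\,\big[\iota_+L_3+(\iota_-\Theta^m)D_m\rho^++(\iota_-\lambda^-)\ell^{++}\big]+2s\,\hat W,\\
\delta_\epsilon\hat A&=\tfrac12(\iota_+\lambda^--\iota_-\lambda^+)-\hat\partial s,\\
\delta_\epsilon\lambda^-&=\tfrac23(\iota_+Y^{--}-\iota_-Y^{+-})+(\iota_-\Theta^m)\Theta^n(\partial_mA_n-\partial_nA_m),\\
\delta_\epsilon\omega&=Q_\epsilon\omega-4\sigma\omega+\nabla\zeta .
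\end{aligned}\tag{15}
$$

Here $Y$ stands for the solution of (10). In the last line, $\partial^{++}\zeta_k$ cancels the part of degree $k$ which is not a polynomial in $u^-$ alone. Since $Q_\epsilon$ and (12) preserve (8), these rules are compatible with the elimination of $Y$.

The rules (15) close off shell. Indeed, the transformations (12) close among themselves, and their commutator with $Q_\epsilon$ is again of the form (12). So $[\delta_{\epsilon_1},\delta_{\epsilon_2}]$ is the standard translation plus a transformation (12) with field-dependent parameters. Both the commutator and the translation preserve (3) and (13). Their difference therefore does too, and by the uniqueness just established it vanishes. No field equation has been used.

The action is

$$
S=\int d^6x\,du\;\big[\,\omega\,(L,L)\,\big]_{\theta^4}.\tag{16}
$$

It is invariant under $Q_\epsilon$. It is invariant under $\sigma$ because the integrand has weight zero, and under $\zeta$ because $\nabla(L,L)=0$. Hence it is invariant under (15). It is also manifestly invariant under $SU(2)_R\times SU(2)_H$.

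The superfield $(L,L)$ is a Quintet. Denote the lowest-isospin parts of its terms of degrees $0,\dots,4$ by $Z^{++++}$, $\Sigma^{+++}$, $K^{++}$, $\xi^+$ and $\theta^4X$. Only these parts survive the harmonic integral against (13), so

$$
S=\int d^6x\,\big(\,r^{-1}X+C\cdot Z+\nu\cdot\Sigma+B\cdot K+\chi\cdot\xi\,\big).\tag{17}
$$

Each dot is the nondegenerate pairing given by $\int du\,[\,\cdot\,]_{\theta^4}$.

To expose the physical content we change variables, keeping $A$ fixed:

$$
(\ell,\rho,W,\lambda)\ \longrightarrow\ (\phi,\psi,{\cal Z}),\qquad {\cal Z}=(Z,\Sigma,K,\xi).\tag{18}
$$

This change is local and has a local inverse on the whole field space, as four successive steps show.

1. The field $Z=(\ell^{++},\ell^{++})$ is a nonzero multiple of the traceless part $G_0$ of $G$. On the interval where $G_0+t\mathbf 1$ is positive, its determinant rises from $0$ to $\infty$ with positive derivative. So $G_0$ and $r$ determine $G$ smoothly, and $\ell\mapsto(\phi,Z)$ is a diffeomorphism onto $(\mathbb H\setminus0)\times\mathbb R^5$.

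2. Since $\ell$ is invertible, $\rho$ is equivalent to $(\ell^{ij},\rho^k)$. The isospin-$\frac32$ part of this is $\frac12\Sigma$. We use the isospin-$\frac12$ part to define $\psi$:
$$
(\ell^{++},\rho^-)-(\ell^{+-},\rho^+)=\tfrac32\,r\,\langle\phi^+,\psi\rangle .\tag{19}
$$
By (2), the values $\ell^{++}=\phi^+\phi^+$ and $\rho^+=2\phi^+\psi$ satisfy (19).

3. We have $K=2(\ell^{++},\hat W)$ plus terms independent of $W$ and $\lambda$. This can be solved for $W$.

4. By (9), $\lambda$ enters $\xi$ only through the isospin-$\frac12$ part of
$$
-4\lambda^-(\ell^{++},\ell^{+-})+2\lambda^+(\ell^{++},\ell^{--}).
$$
This expression is linear in $G$. The isospin-2 part of $G$ cannot combine with $\lambda$ to give isospin $\frac12$, so only ${\rm tr}\,G$ contributes. For $\ell^{++}=\phi^+\phi^+$ we have $G=r^2\mathbf 1$, and by (2) the expression equals $r^2\lambda^+$. Hence $\xi^+=\frac13({\rm tr}\,G)\lambda^+$ plus terms independent of $\lambda$. This can be solved for $\lambda$.

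Next we compute $X$ at ${\cal Z}=0$. Take any $\phi\neq0$, $\psi$ and $A$, and form $q$ as in (4). Since $\phi$ is invertible, there is a unique $\lambda$ for which $E=0$. The $Y$ term in $F^-$ multiplies $\phi$ by an arbitrary imaginary quaternion, so it spans the directions orthogonal to $\phi$. Hence there is a unique $Y$ for which $F^-=\kappa\phi^-$, with $\kappa$ quartic in $\theta$ and independent of $u$. With these choices set

$$
L=qq-\kappa\,\phi^-\phi^- .\tag{20}
$$

Then $\nabla(qq)=2\kappa\,\phi^+\phi^-=\nabla(\kappa\,\phi^-\phi^-)$, so $L$ satisfies (8). By (2),

$$
(L,L)=-2\kappa\,(\phi^+\phi^+,\phi^-\phi^-)=-\kappa r^2 .\tag{21}
$$

This is purely quartic in $\theta$, so ${\cal Z}=0$. Moreover $\ell^{++}=\phi^+\phi^+$ and $\rho^+=2\phi^+\psi$. Thus (20) is precisely the configuration whose new coordinates are $(\phi,\psi,A,{\cal Z}=0)$.

On this configuration $\theta^4r^{-1}X=-\kappa r=-\langle\phi^+,F^-\rangle$. Because $E=0$, this equals $\theta^4{\cal L}(V)$ by (6). Then (7) gives

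$$
r^{-1}X\big|_{{\cal Z}=0}={\cal L}_{\rm hyp}+rA^mA_m+\partial_m(rA^m).\tag{22}
$$

The terms in $X$ which involve ${\cal Z}$ can be absorbed into the multipliers. Put $I[{\cal Z}]=\int d^6x\,r^{-1}X$, with $\phi$, $\psi$ and $A$ held fixed. Then

$$
I[{\cal Z}]-I[0]=\int d^6x\,J\cdot{\cal Z},\qquad J=\int_0^1dt\,\frac{\delta I}{\delta{\cal Z}}[t{\cal Z}] .
$$

The expression $J$ is local, covariant and independent of the multipliers. Define $(C',\nu',B',\chi')=(C,\nu,B,\chi)+J$ and $A'=\sqrt r\,A$. In these variables the action (16) is exactly

$$
S=\int d^6x\,\big(\,{\cal L}_{\rm hyp}+A'^mA'_m+C'\cdot Z+\nu'\cdot\Sigma+B'\cdot K+\chi'\cdot\xi\,\big).\tag{23}
$$

Every field other than $\phi$ and $\psi$ is an auxiliary $SU(2)_H$ singlet which vanishes on shell. The action is quadratic, and the singularity at $\phi=0$ resides only in the transformation rules.

It remains to check that (15) reduces to the usual supersymmetry on solutions. Let $q$ solve $D^{++}q=0$ with $\phi\ne0$, and set $V=0$ and $L=qq$. Choose a doublet superfield $p$ of charge $-1$ with $\langle q,p\rangle=1$, for example $p=\phi^-/\langle q,\phi^-\rangle$. Then $\langle q,\nabla p\rangle=0$, so

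$$
\nabla p=\omega\,q\tag{24}
$$

for some $\omega$, and the degree-zero part gives $\Lambda=1/r$. Any other choice has the form $p+\zeta q$ and changes $\omega$ by $\nabla\zeta$. So $q$ determines a unique configuration obeying (3) and (13), with the same $\phi$ and $\psi$.

This configuration is a solution. We have $(L,L)=0$ and $\omega L=\nabla(qp)$, and every allowed variation obeys $\nabla\delta L=-2\,\delta V\,L$. Therefore

$$
\delta S=2\int\big(\nabla(qp),\,\delta L\big)=4\int\delta V\,(qp,\,qq)=0 .
$$

By (23), a solution is determined by its $\phi$ and $\psi$, so all solutions arise in this way. The map from $q$ to $(V,\,L,\,\omega\ {\rm mod}\ \nabla\zeta)$ commutes with $Q_\epsilon$. By uniqueness of the compensator, $\delta_\epsilon$ acts on solutions as $\delta q=Q_\epsilon q$. This gives Fayet's rules,

$$
\delta\phi^+=\iota_+\psi,\qquad \delta\psi=(\iota_-\Theta^m)\partial_m\phi^+-(\iota_+\Theta^m)\partial_m\phi^- .\tag{25}
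$$

We have now proved the principal result.

> *On the domain $\phi\ne0$, the action (16) with the rules (15) is an off-shell formulation of one free Hypermultiplet, in six dimensions and by reduction in four. It has $56+56$ unconstrained component fields and no gauge symmetry. All eight supersymmetries close on translations, with no central charge and without field equations. The group $SU(2)_R\times SU(2)_H$ is a symmetry off shell. The only propagating fields are $\phi$ in the $(\mathbf 2,\mathbf 2)$ and $\psi$ in the $(\mathbf 1,\mathbf 2)$.*

Because $SU(2)_H$ acts off shell, it can be gauged. Add to $\nabla$ an $su(2)_H$-valued Vector multiplet in Wess–Zumino gauge, whose components are added to $D_m$, $\boldsymbol\lambda$ and $\mathbf Y$. Equations (4), (5), (9) and (10) hold for matrix-valued coefficients. Equation (7) holds with ${\cal L}_{\rm hyp}$ minimally coupled, since $r$ is gauge invariant. Wherever we solved for $Y$, $\lambda$ or $W$, the coefficient of the unknown is unchanged. Both brackets are $SU(2)_H$ invariant, so the integrations by parts remain valid.

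In the gauged model $Q_\epsilon$ is also accompanied by the standard compensator of the new Vector multiplet. The commutator then acquires that multiplet's usual field-dependent gauge transformation and nothing else. We obtain (23) with the minimally coupled ${\cal L}_{\rm hyp}$, and we may add the off-shell Yang–Mills action.

Taking $n$ copies gives a finite off-shell formulation on $(\mathbb H\setminus0)^n$ for any gauge group acting through $SU(2)_H^{\,n}$. This includes abelian gauge theories with arbitrary charges. It also includes $SU(2)$ gauge theory with any number of doublet half-hypermultiplets.

The free model is also superconformal off shell. In four and six dimensions the superconformal algebra acts on analytic superspace [3,15]. Each generator comes with an analytic function $\Omega$, such that the measure varies by the factor $-2\Omega$ and $D^{++}$ varies by $-(D^{++}\Omega)D^0$. Here $D^0$ is the charge operator. So if a superfield of charge $c$ varies by the factor $c\,\Omega$, its $D^{++}$ derivative varies by the same factor. Give $L$ the factor $2\Omega$, give $\omega$ and $\zeta$ the factor $-2\Omega$, and give $V$ and $\sigma$ none. Then (8), (12) and (16) are preserved, and the closure argument following (15) applies unchanged.

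We finally show that the domain is maximal. The obstruction is a version of the counting arguments of [10,11], and we include a proof to make its hypotheses explicit. Consider any formulation of $n$ free Hypermultiplets near a constant value $\phi_0$ with these properties:

- It has finitely many unconstrained fields and a local action.
- The extra fields can be eliminated locally and uniquely by their own equations, leaving the free action.
- The supersymmetry rules are smooth and involve finitely many derivatives. They leave the action invariant, close off shell on translations, and agree with (25) on solutions.

*Such a formulation has no linearly acting flavor symmetry $U(1)$ which fixes $\phi_0$ and rotates exactly one Hypermultiplet.*

Suppose that it had one. The vacuum at $\phi_0$ is invariant under both supersymmetry and this $U(1)$, so we may linearize about it. Take the bosonic modes of momentum $P$ which have the same charge as the rotated scalar doublet. On this finite-dimensional space the quadratic action defines a Hermitian form $h_P$.

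The auxiliary block of $h_P$ has a polynomial inverse, so its signature is independent of $P$. Eliminating it leaves two complex scalars with kinetic form $-P^2$. Hence the signature of $h_P$ changes by exactly $4$ between spacelike and timelike $P$.

After absorbing a phase, the eight real supercharges obey $\{Q_A,Q_B\}=2g_{AB}(P)$. The real symmetric matrix $g$ is definite for timelike $P$ and has signature $(4,4)$ for spacelike $P$. Invariance of the action says that the $h_P$-adjoint of $Q_AQ_B$ is $Q_BQ_A$. Choose a basis in which $g$ is diagonal with entries $\pm1$.

For spacelike $P$, take $g_{11}=-g_{22}$. Then $Q_1Q_2$ is anti-self-adjoint and squares to $1$. Its two eigenspaces are null, so the signature of $h_P$ is zero.

For timelike $P$, the products $Q_AQ_B$ generate a finite group which preserves $h_P$. The space therefore splits into invariant positive and negative subspaces. Each is a module of the even Clifford algebra $M_8(\mathbb C)\oplus M_8(\mathbb C)$, so the signature is a multiple of $8$. The two signatures cannot differ by $4$, which proves the claim.

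It follows that a formulation with flavor symmetry $SU(2)_H^{\,n}$ cannot include any point at which one of the $n$ quaternions vanishes. Our model covers every other point. For $n\geq2$ the full flavor group $USp(2n)$ is impossible on any open set, since every point of $\mathbb H^n$ is fixed by a $U(1)$ of the forbidden kind.

The argument also shows how (16) escapes the usual counting. At $\phi\neq0$ no subgroup of $SU(2)_H$ is unbroken. Only a diagonal $SU(2)$ survives, and under it our fields decompose exactly as those of the relaxed hypermultiplet [6].

In conclusion, a single Hypermultiplet with its full $SU(2)_R\times SU(2)_H$ symmetry has a finite off-shell formulation, free of central charges and constrained vectors, near a value of $\phi$ if and only if that value is nonzero. One model covers all such values, and it needs neither the extra matter of [5] nor the ghost of [9]. Our results are classical. We have not shown that $56+56$ is minimal, and we make no claim about the sixteen supersymmetries of ${\cal N}=4$ Yang–Mills theory.
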